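# Spinning and non-spherical geonic wormholes in Eddington-inspired Born–Infeld gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The known wormholes of finite curvature in Eddington-inspired Born–Infeld gravity coupled to a Maxwell field are static, spherical and fixed by their charge. We show that their throats belong to a family with two free functions. Every analytic metric on the sphere with area below $4\pi|\epsilon|$, with any analytic pattern of electric and magnetic flux directions, is the throat of an exact stationary solution with continuous curvature. For axisymmetric data, or purely electric flux, the throat can be embedded in an exact solution with two asymptotically flat ends, which we construct for a finite time. These sourceless objects realize every angular momentum below $|\epsilon|/\pi$, and some are neutral. To first order in the spin we also obtain remnants that are stationary everywhere. Their gyromagnetic ratio tends to $2\pi^2/[3\Gamma(3/4)^4]\approx2.918$ at small charge.

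## 1 Introduction

The idea that the attributes of a particle might be produced by source-free fields goes back to Wheeler's geons, and to the proposal of Misner and Wheeler that charge is flux trapped in a wormhole [1]. Eddington-inspired Born–Infeld (EiBI) gravity [2] gives an explicit realization. Olmo, Rubiera-Garcia and Sanchis-Alepuz [3] found that, for negative coupling, its spherical electrovacuum solutions contain a wormhole and have finite energy. For one value of the mass at each charge the curvature is finite. Below a critical charge these regular solutions have no horizon and can be regarded as black hole remnants.

Later work established geodesic completeness [4] and showed that the system is equivalent to general relativity (GR) coupled to Born–Infeld electrodynamics [5,6]. Rotating and multicenter EiBI solutions have been generated from Einstein–Maxwell seeds [7,8], but their matter field is a nonlinear electrodynamics. Rotating Einstein–Born–Infeld black holes have been studied perturbatively and numerically [9]. To our knowledge, no regular throat beyond the spherical one has been constructed in the theory of [3]. Its regularity could therefore have been an accident of symmetry, and it was not known whether a remnant can spin.

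Here we construct exact regular throats of arbitrary shape (Theorem 1). The only size condition is the one that removes the horizon in [3], written as a bound on the area. We then join such throats to asymptotically flat regions and show that their flux pattern generates angular momentum (Theorem 2). Finally, we obtain the stationary rotating remnant to first order in the spin.

Several ingredients are borrowed. In the GR description the throat is the tip of a cone filled with radial strings, and non-spherical string configurations of this kind appear in [10]. We prescribe data at the singular point, as in the Fuchsian method [11], and use norms with a shrinking radius of analyticity [12]. The extension to infinity uses Bartnik's parabolic method [13].

## 2 Theory and field equations

With $G=c=1$ and no cosmological constant, the action is

$$
S=\frac1{8\pi\epsilon}\int\!d^4x\left[\sqrt{-|g+\epsilon\,\mathrm{Ric}(\Gamma)|}-\sqrt{-|g|}\right]-\frac1{16\pi}\int\!d^4x\sqrt{-|g|}\,F_{\mu\nu}F^{\mu\nu}.
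$$

We take $\epsilon=-L^2$, so that $L=\sqrt2\,l_\epsilon$ in the notation of [3]. We set $L=1$ in the derivations. The connection is the Levi-Civita connection of $q=g+\epsilon\,\mathrm{Ric}$, and

$$
\sqrt{|q|/|g|}\;q^{\mu\nu}=g^{\mu\nu}-8\pi\epsilon T^{\mu\nu},\qquad dF=d\mathcal G=0,\qquad \mathcal G=*_gF .
$$

In a frame where the electric and magnetic fields are parallel, let $X$ be the sum of their squares. Split $g=g_\parallel+g_\perp$, where $g_\parallel$ refers to the plane spanned by time and the field direction. The gravitational equations become

$$
q=(1+X)g_\parallel+(1-X)g_\perp,\qquad g=q+\mathrm{Ric}(q).\tag{1}
$$

The regular solution of [3] has its throat at $X=1$, where $q$ degenerates but $g$ does not. For charge $Q$, its throat area is $4\pi LQ$ and its mass is

$$
M_0(Q)=\frac{n_{BI}\,Q^{3/2}}{\sqrt{2L}},\qquad n_{BI}=\frac{\pi^{3/2}}{3\Gamma(3/4)^2}.\tag{2}
$$

The horizonless remnants have $Q<L$, that is, area below $4\pi L^2$.

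For $X<1$, the system is equivalent to Einstein's equations for $q$ coupled to Born–Infeld electrodynamics with critical field $1/(2L)$ [6]. In a $q$-orthonormal frame, let $(\mathbf E,\mathbf B)$ and $(\mathbf D,\mathbf H)$ be the components of $F$ and $\mathcal G$. Define

$$
Z=2(\mathbf D+i\mathbf B),\quad Y=2(\mathbf E+i\mathbf H),\quad P=\mathrm{Re}Z\times\mathrm{Im}Z,\quad h=\sqrt{1+|Z|^2+|P|^2}.
$$

The constitutive law and the Einstein equations read

$$
Y=\frac{Z-iZ\times P}{h},\qquad R_{00}=\frac12+\frac{|P|^2-1}{2h},\qquad R_{0i}=-\frac{P_i}{2},\tag{3}
$$

$$
R_{ij}-R_{00}\delta_{ij}=\frac{(|Z|^2+2-|P|^2)\delta_{ij}-\mathrm{Re}(Z_i\bar Z_j)+P_iP_j}{2h}-\delta_{ij}.\tag{4}
$$

The equivalence is easily checked in the parallel frame, where $|Z|=2\sqrt X/(1-X)$ and $h=(1+X)/(1-X)$. Every solution of (3)–(4) with $F$ and $\mathcal G$ closed thus gives an EiBI solution through $g=q+\mathrm{Ric}(q)$.

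## 3 Stationary electrovacuum solutions

### 3.1 Reduced equations

Write

$$
q=-e^{2U}(dt+A)^2+e^{-2U}\gamma,\qquad dA=e^{-4U}*_\gamma\omega .
$$

Regard the components of $Y,Z,P$ as $\gamma$-orthonormal components. The standard stationary reduction [14] gives

$$
\mathrm{curl}\,Y=0,\qquad \mathrm{div}(e^{-2U}Z)=ie^{-4U}\omega\cdot Y,\tag{5}
$$

$$
\mathrm{curl}\,\omega=P,\qquad \mathrm{div}(e^{-4U}\omega)=0,\qquad \Delta_\gamma U=e^{-2U}R_{00}-\tfrac12e^{-4U}|\omega|^2,\tag{6}
$$

$$
\mathrm{Ric}(\gamma)_{ij}=\tau_{ij}:=2U_iU_j+\tfrac12e^{-4U}\omega_i\omega_j+e^{-2U}(R_{ij}-R_{00}\delta_{ij}).\tag{7}
$$

Here $P=\mathrm{Re}Y\times\mathrm{Im}Y$ as well, by (3).

Our data are an analytic function $\alpha_0$ on $S^2$ and an analytic metric $k_0$ with Gauss curvature $K>1$. Put $m_0=2(K-1)$. We look for

$$
\gamma=dx^2+x^2k(x),\qquad k(0)=k_0,\qquad x>0.
$$

Let $n=\partial_x$ and $j=(\det k/\det k_0)^{1/2}$. A vector tangent to the spheres is represented by the one-form on $S^2$ that has the same norm with respect to $k$. Dot products and raised indices use $k$, while $\nabla$ and $\mathrm{div}_0$ refer to $k_0$.

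Decompose the fields as

$$
Z=e^{i\alpha}\Big[\frac{n+a}{\xi}+ib\Big],\qquad Y=e^{i\alpha}\big[Y_n\,n+p+if\big],\qquad \xi=\frac{x^2je^{-2U}}{m},
$$

with $a,b,p,f$ real and tangential. Thus $me^{i\alpha}$ is the radial flux density. Equation (3) becomes

$$
p=\frac{(1+|b|^2)a-(a\cdot b)b}{\xi h},\qquad \xi f=\frac{(1+\xi^2+|a|^2)b-(a\cdot b)a}{\xi h},
$$

$$
Y_n=\frac{1+|b|^2-i\,a\cdot b/\xi}{\xi h},\qquad (\xi h)^2=(1+\xi^2+|a|^2)(1+|b|^2)-(a\cdot b)^2 .
$$

These relations can be inverted analytically when $(p,\xi f,\xi)$ is small. Let $O_2$ denote real analytic scalars or matrices vanishing to second order in these variables. Then

$$
a=(1+O_2)p,\qquad b=(1+O_2)\xi f,\qquad Y_n=1+O_2-i\,p\cdot(1+O_2)f.\tag{8}
$$

Write $\omega=d\vartheta+\beta$, where $\beta$ is an ordinary one-form with no $dx$ component. Set $\mathcal D=x\partial_x$ and $V=a+i\xi b$. We impose the following part of (5)–(7):

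$$
\mathcal Dm+im\,\mathcal D\alpha=-\mathrm{div}_0(mV)-imV\cdot\nabla\alpha+ix^3je^{-4U-i\alpha}\,\omega\cdot Y,\tag{9a}
$$

$$
(\mathcal D+1)(p+if)=-i(p+if)\mathcal D\alpha+iY_n\nabla\alpha+\nabla Y_n,\tag{9b}
$$

$$
\mathcal D\beta=x^2(f\,\mathrm{Re}Y_n-p\,\mathrm{Im}Y_n),\tag{9c}
$$

$$
\mathcal Dk=s,\qquad(\mathcal D+1)s=\tfrac12sk^{-1}s-x^2(\tau_{nn}k+2\mathring\tau),\tag{9d}
$$

$$
x^2\Delta_\gamma U=x^2\big(e^{-2U}R_{00}-\tfrac12e^{-4U}|\omega|^2\big),\qquad x^2\Delta_\gamma\vartheta=4x^2\omega\cdot dU-\mathrm{div}_k\beta.\tag{9e}
$$

Here $\mathring\tau$ is the trace-free tangential part of $\tau$, and

$$
x^2\Delta_\gamma=\mathcal D^2+\mathcal D+\tfrac12\mathrm{tr}(k^{-1}s)\,\mathcal D+\Delta_k .
$$

Equations (9b) and (9c) are the mixed radial–tangential components of $dY=0$ and $d\omega=\mathrm{Re}Y\wedge\mathrm{Im}Y$. Equation (9d) is the Riccati equation of the spheres. It is equivalent to the tangential components of the trace reversal of (7). The remaining equations are recovered in Section 3.4.

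### 3.2 Behavior at the throat

Fix $0<\delta<1/4$ such that $c(c+1)$ is not an eigenvalue of $-\Delta_{k_0}$ for either $c=2+\delta$ or $c=1+2\delta$. Write each unknown as an explicit part plus $x^c$ times a new unknown, according to the table.

| Unknown | Explicit part | Weight $c$ | Order of the remainder in its equation |
|---|---|---|---|
| $k$ | $(1+x^2/6)k_0$ | $2+\delta$ | $x^{2+2\delta}$ |
| $s$ | $x^2k_0/3$ | $2+2\delta$ | $x^{2+4\delta}$ |
| $m,\ \alpha$ | $m_0,\ \alpha_0$ | $3$ | $x^{3+\delta}$ |
| $p$ | $0$ | $3+\delta$ | $x^{3+2\delta}$ |
| $f$ | $\nabla\alpha_0$ | $2$ | $x^3$ |
| $\beta$ | $0$ | $1+3\delta$ | $x^2$ |
| $U$ | $x^2/12$ | $2+\delta$ | $x^{2+4\delta}$ |
| $\vartheta$ | $0$ | $1+2\delta$ | $x^{1+3\delta}$ |

The remainder is what is left after the explicit parts are cancelled and the linear operators in (11) below are moved to the left.

To verify the last column, count the new unknowns and their derivatives as $O(1)$. Then $\xi$, $b$ and $1/h$ are $O(x^2)$, and $O_2=O(x^4)$. Also $\omega=O(x^{2\delta})$, $dU=O(x)$ and $P=n\times f+O(x^{3+\delta})$. Equations (3), (4) and (7) give

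$$
R_{00}=\tfrac12+O(x^2),\qquad \tau_{nn}=-1+O(x^{4\delta}),\qquad\mathring\tau=O(x^{4\delta}).
$$

The large term $|Z|^2/2h$ in (4) is pure trace on the spheres, so it does not enter (9d). Substitution now gives every row except that of $p$.

For $p$ a cancellation is needed. The imaginary part of (9a) gives $\mathcal D\alpha=-p\cdot\nabla\alpha+O(x^{3+2\delta})$. By (8), the real part of (9b) is therefore

$$
(\mathcal D+1)p=(p\cdot f)\nabla\alpha-(p\cdot\nabla\alpha)f+O(x^{3+2\delta}).\tag{10}
$$

The two displayed terms cancel up to $O(x^{5+\delta})$, because $f-\nabla\alpha=O(x^2)$.

Every remainder thus exceeds its weight by at least $\delta$. Let $z$ denote the new unknowns for $(U,\vartheta)$, and $w$ all the others. After $\mathcal D\alpha$ is eliminated from (9b), the system takes the form

$$
(\mathcal D+c')w=x^\delta\mathcal N,\qquad \mathcal Lz:=\big[(\mathcal D+c)(\mathcal D+c+1)+\Delta_{k_0}\big]z=x^\delta\mathcal M,\tag{11}
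$$

with positive constants $c'$. Both $\mathcal N$ and $\mathcal M$ are affine in $(\nabla w,\nabla^2z)$. Their coefficients are finite sums of products of:

- nonnegative powers of $x$ and fixed analytic tensors on $S^2$;
- polynomials in $(w,z,\mathcal Dz,\nabla z)$;
- convergent power series in such expressions multiplied by positive powers of $x$.

### 3.3 Existence

Choose a unit round metric conformal to $k_0$, so that $\Delta_{k_0}=\varpi\Delta_{\rm round}$ with $\varpi$ analytic. Represent tensors by their Cartesian components in $\mathbb R^3\supset S^2$. Let $\Lambda$ multiply spherical harmonics of degree $\ell$ by $\ell+1$, and put

$$
|u|_\sigma=\|\Lambda^3e^{\sigma\Lambda}u\|_{L^2(S^2)}.
$$

This is an algebra norm, uniformly in $\sigma\ge0$. Indeed, a product of harmonics of degrees $\ell\ge\ell'$ contains only the $2\ell'+1$ degrees between $\ell-\ell'$ and $\ell+\ell'$. Moreover $\|u_{\ell'}\|_\infty\le C(1+\ell')^{1/2}\|u_{\ell'}\|_2$. Young's inequality for sums then gives

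$$
|uv|_\sigma\le C|u|_\sigma|v|_\sigma,\tag{12}
$$

since $\sum(1+\ell')^{-3}<\infty$. The fixed analytic tensors in (11) have finite norm for small $\sigma$. Angular derivatives are combinations, with analytic coefficients, of rotation generators. These commute with $\Lambda$ and are bounded by it.

On $0<x\le x_0$, take $\sigma(x)=\sigma_0-(2/\delta)x^{\delta/2}$, with $x_0$ so small that $\sigma\ge\sigma_0/2$. Define

$$
\|u\|_N^2=\int_0^{x_0}\|\Lambda^Ne^{\sigma(x)\Lambda}u\|^2_{L^2(S^2)}\frac{dx}x,
$$

$$
\|(w,z)\|=\|w\|_4+\|\mathcal Dw\|_3+\|z\|_5+\|\mathcal Dz\|_4+\|\mathcal D^2z\|_3 .
$$

The Sobolev inequality in $\log x$ bounds $\sup_x|\cdot|_{\sigma(x)}$ of $w,z,\mathcal Dz,\nabla z$ by $C\|(w,z)\|$. Now use (12) and the affine dependence on the highest derivatives. On the unit ball, the maps $x^{\delta/2}\mathcal N$ and $x^{\delta/2}\mathcal M$ have $\|\cdot\|_3$-norm and Lipschitz constant at most $Cx_0^{\delta/2}$. It remains to invert the linear operators with bounds independent of $x_0$.

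**The first-order equations.** Solve $(\mathcal D+c')w=x^{\delta/2}\mathcal F$ by integration from $x=0$. The function $W=\Lambda^3e^{\sigma\Lambda}w$ obeys

$$
(\mathcal D+c'+x^{\delta/2}\Lambda)W=x^{\delta/2}\Lambda^3e^{\sigma\Lambda}\mathcal F .
$$

Pair this with $x^{-\delta/2}\Lambda W$ and integrate, first for $\mathcal F$ supported away from $x=0$. The terms coming from $\mathcal D+c'$ are nonnegative. Hence $\|w\|_4\le\|\mathcal F\|_3$, and the equation bounds $\|\mathcal Dw\|_3$. The estimate extends to all $\mathcal F$ by density. This solution operator acts pointwise on the sphere, so it preserves tangency and symmetry of tensors.

**The second-order equations.** Expand in eigenfunctions of $-\Delta_{k_0}$, with eigenvalues $\mu_i$, and Fourier transform in $\log x$. The symbol of $\mathcal L$ is

$$
(c+i\lambda)(c+1+i\lambda)-\mu_i .
$$

By the choice of $\delta$, its modulus is bounded below by a positive multiple of $1+\lambda^2+\mu_i$. Extending the source by zero, inverting and restricting gives a right inverse that gains two derivatives when $\sigma\equiv0$.

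Conjugation by $e^{\sigma(x)\Lambda}$ makes two changes. It replaces $\mathcal D$ by $\mathcal D+x^{\delta/2}\Lambda$, and $\varpi$ by $e^{\sigma\Lambda}\varpi e^{-\sigma\Lambda}$. The latter differs from $\varpi$ by an operator of norm $O(\sigma_0)$ on $H^3(S^2)$. To see this, repeat the counting used for (12): the degree-$\ell'$ part of $\varpi$ decays exponentially in $\ell'$, and it acquires a factor bounded by $\sigma\ell'e^{\sigma\ell'}$.

The total change in $\mathcal L$ therefore has norm $O(\sigma_0+x_0^{\delta/2})$. A Neumann series gives the required right inverse.

Choosing first $\sigma_0$ and then $x_0$ small, we obtain a contraction of the unit ball. Its fixed point solves (11). All angular derivatives of $w,z,\mathcal Dz$ are bounded. Repeated use of (11) then bounds every $\mathcal D^N\nabla^{N'}(w,z)$. From now on, each $O(x^c)$ near $x=0$ holds together with all such derivatives.

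Since the fixed point is unique, it inherits the symmetries of the data. If $\alpha_0$ is constant, (9) is invariant under a change of sign of $(\alpha-\alpha_0,f,\beta,\vartheta)$. These quantities then vanish, and the solution is static.

### 3.4 The remaining equations

The two-form $dY$ is closed and has no $dx$ component. It is therefore independent of $x$, and it vanishes because it tends to zero at $x=0$. The same argument then applies to $d\omega-\mathrm{Re}Y\wedge\mathrm{Im}Y$. Thus (5) and (6) hold. Radial integration of the closed form $e^{-4U}*\omega$ gives a tangential potential $A=O(x^{2+2\delta})$.

By (5), the Born–Infeld stress tensor is conserved. By (6), the Einstein equations with a time index hold. The Bianchi identity then says that $\mathcal E$, the trace reversal of $\mathrm{Ric}(\gamma)-\tau$, is $\gamma$-divergence-free.

Its tangential components vanish by (9d), so $\partial_x(x^2j\,\mathcal E_{xA})=0$. Since $x^2\mathcal E_{xA}\to0$, we get $\mathcal E_{xA}=0$, and then $\partial_x(x^2j\,\mathcal E_{xx})=0$. Finally, the Gauss equation and (4) give

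$$
\lim_{x\to0}x^2\mathcal E_{xx}=1-K+\tfrac12m_0=0 .
$$

All the field equations are therefore satisfied.

## 4 Wormholes of arbitrary shape

We now return to the physical metric. In the $q$-orthonormal frame, (1), (3) and (4) give

$$
g_{00}=-\frac12+\frac{|P|^2-1}{2h},\qquad g_{0i}=-\frac{P_i}2,
$$

$$
g_{ij}=\frac{\delta_{ij}}2+\frac{(|Z|^2+1)\delta_{ij}-\mathrm{Re}(Z_i\bar Z_j)+P_iP_j}{2h}.
$$

The growth of the tangential components, of order $x^{-2}$, compensates the collapse of the spheres of $q$. Inserting the table, we find in coordinates

$$
\begin{aligned}
g={}&-\frac12\Big[1+\frac{x^2}6+\frac{x^2(1-|\nabla\alpha_0|^2)}{m_0}\Big]dt^2+\frac12\Big[1-\frac{x^2}6+\frac{x^2}{m_0}\Big]dx^2\\
&+\frac{m_0+x^2}2\,k_0-x\,(*_0d\alpha_0)\,dt+O(x^{2+\delta}),
\end{aligned}\tag{13}
$$

where $*_0$ is the Hodge operator of $k_0$. The most delicate component is $g_{xA}$. It is of order $x|a|=O(x^{4+\delta})$ divided by $\xi$, hence $O(x^{2+\delta})$; this is why (10) was needed.

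Similarly, from $2(\mathcal G+iF)=iY\wedge(dt+A)+e^{-2U}*_\gamma Z$ we obtain

$$
2(\mathcal G+iF)=m_0e^{i\alpha_0}\,\mathrm{vol}_{k_0}+i\,d(xe^{i\alpha_0})\wedge dt+O(x^{2+\delta}).\tag{14}
$$

The explicit terms in (13) and (14) are invariant under the orientation-preserving map $(t,x)\mapsto(-t,-x)$. Use this map to define the fields for $x<0$. The remainders vanish at $x=0$ together with two derivatives, so the extended fields are $C^2$. The area of the spheres has a strict minimum at $x=0$, where their metric is $(K-1)k_0$.

This last metric can be prescribed. Let $\bar g$ be an analytic metric on $S^2$ with area $\mathcal A<4\pi$. For $k_0=e^{2u}\bar g$, the condition $(K-1)k_0=\bar g$ reads

$$
-\Delta_{\bar g}u+K_{\bar g}-1=e^{2u}.\tag{15}
$$

Consider, on functions of zero mean, the functional

$$
\frac12\int|\nabla u|^2+\int(K_{\bar g}-1)u-\frac{4\pi-\mathcal A}2\log\int e^{2u}.
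$$

Moser's inequality [15] states that $\log\int e^{2u}\le\frac1{4\pi}\int|\nabla u|^2+C$. The functional is thus coercive, because $0<4\pi-\mathcal A<4\pi$, and it has a minimizer.

Add a constant so that $\int e^{2u}=4\pi-\mathcal A$. By Gauss–Bonnet, the result solves (15). It is analytic by elliptic regularity, and $K=1+e^{-2u}>1$. For axisymmetric $\bar g$, we minimize among axisymmetric functions. Restoring $L$, we have proved the following.

**Theorem 1.** *Let $\bar g$ be any analytic metric on $S^2$ with area $\mathcal A<4\pi L^2$, and let $\alpha_0$ be any real analytic function on $S^2$. There is a stationary pair $(g,F)$ on $\mathbb R\times(-x_0,x_0)\times S^2$ with these properties.*

1. *The fields $g$ and $F$ are $C^2$, and smooth for $x\ne0$. In particular, the Riemann tensor of $g$ is continuous.*
2. *Maxwell's equations hold everywhere, and the EiBI gravitational equations hold for $x\neq0$.*
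3. *The hypersurface $x=0$ is a timelike throat. Its sections have metric $\bar g$, and on them $\mathcal G+iF=e^{i\alpha_0}d\mathcal A/L$.*

The restriction to $x\ne0$ in the second statement is also present in [3], since $q$ degenerates at the throat. The metric $g$ does not degenerate, and its geodesics cross the throat uniquely. The throat of [3] corresponds to a round $\bar g$ and $\alpha_0=0$.

## 5 Spin without sources

We next attach asymptotically flat ends. Assume that $\alpha_0$ is constant, or that $(\bar g,\alpha_0)$ is axisymmetric with Killing field $\eta=\partial_\phi$.

On a slice with metric $\hat q$ and extrinsic curvature $\mathcal K$, let $\mathcal Z$ be the pullback of $2(\mathcal G+iF)$. For $\mathrm{tr}\,\mathcal K=0$, the Einstein–Born–Infeld constraints are

$$
d\mathcal Z=0,\qquad \mathrm{div}\,\mathcal K=\tfrac12P,\qquad R(\hat q)=|\mathcal K|^2+h-1.\tag{16}
$$

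With $r=x$, the slice $t=0$ of Section 3 has

$$
\hat q=v^2dr^2+r^2k_r,\qquad v=1+O(r^2),\qquad k_r=k_0+O(r^2),
$$

$$
\mathcal Z=\mathcal Z_0+d\mathsf a,\qquad \mathcal Z_0=m_0e^{i\alpha_0}\mathrm{vol}_{k_0},\qquad\mathsf a=O(r^3).
$$

In the static case $\mathcal K=0$. In the axisymmetric case $q$ is invariant under $(t,\phi)\mapsto(-t,-\phi)$, so

$$
\mathcal K=\frac{\eta\otimes S+S\otimes\eta}{|\eta|^2},\qquad S\perp\eta,\qquad|\mathcal K|=O(1).
$$

Choose $r_1$ small and $R$ large, and modify the data in three steps, preserving their symmetry.

1. On $[r_1,2r_1]$, cut off $k_r-k_0$ and $\mathsf a$. Keep $k_r=k_0$ and $\mathcal Z=\mathcal Z_0$ up to $r=R$.
2. On $[R,2R]$, add an exact form that turns $\mathcal Z_0$ into the Coulomb form with the same total flux.
3. For $r>2R$, deform $k_0=e^{2u}k_{\rm round}$ into $k_{\rm round}$ through the metrics $e^{2\lambda u}k_{\rm round}$, slowly in $\log r$. These have positive curvature, because $1-\Delta u>0$ implies $1-\lambda\Delta u>0$ for $0\le\lambda\le1$.

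**Momentum constraint.** For constant $\alpha_0$, the form $\mathcal Z$ keeps a constant phase. Then $P=0$, and we take $\mathcal K=0$.

In the axisymmetric case, the constraint reduces to

$$
d(*S)=\tfrac12(P\cdot\eta)\,\mathrm{vol}.\tag{17}
$$

The right side is built from $\mathcal Z$ and $\eta$ alone, so (17) is an equation for the two-form $*S$ that does not involve $v$. On $[r_1,2r_1]$, cut off the part of $*S$ containing $dr$. Obtain the other part by integrating (17) in $r$. This keeps $S$ equal to $|\eta|^2$ times a smooth field, so $\mathcal K$ is smooth on the axis.

In the first transition zone $P=O(1/r_1)$, and between the zones $P=0$. Hence $|\mathcal K|=O(r_1^3/r^3)$ for $r_1\le r\le R$, and $|\mathcal K|=O(r^{-3})$ beyond.

**Hamiltonian constraint.** As in [13], the last equation of (16) is parabolic in $v$:

$$
r\partial_rv=\tfrac12v^2\Delta_{k_r}v+\tfrac12v\big[1-v^2(K(k_r)-\varrho)\big]+\text{error},\tag{18}
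$$

$$
\varrho=\tfrac12\Big(\sqrt{r^4+m_0^2}-r^2\Big)\in[0,K-1].
$$

The error consists of a correction to the coefficient of $r\partial_rv$ and of terms algebraic in $v$. For $v$ in a compact subset of $(0,\infty)$, it is:

- $O(r_1^2)$ for $r\le2r_1$;
- $O(r_1^6/r^4)$ for $2r_1\le r\le R$;
- $O(r^{-2})$ for $r\ge R$, apart from the arbitrarily small contribution of step 3.

The function $K(k_r)-\varrho$ stays in a compact subset of $(0,\infty)$. A small and a large positive constant are therefore a subsolution and a supersolution of (18).

Start at $r_1/2$ with the exact value of $v$. The solution exists smoothly for all larger $r$, by the standard estimates for uniformly parabolic equations. By uniqueness, it agrees with the original $v$ up to $r_1$.

At large $r$, the metric $k_r$ is round and the source is $O(r^{-2})$. Angle-independent barriers give $v=1+O(1/r)$. The linearization about $v=1$ has modes $r^{-1-\ell(\ell+1)/2}$, so $v=1+M/r+O(r^{-3/2})$, with corresponding bounds on derivatives. The data are asymptotically flat, with finite mass $M$.

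**Evolution.** The Born–Infeld equations are symmetric hyperbolic, and their signals stay within the light cones of $q$ [16]. With Einstein's equations in wave coordinates, the data on $r>r_1/4$ therefore have a local development. Near $r=r_1/2$ it coincides with the stationary solution, by uniqueness in the domain of dependence. The two patch together for a finite time. The reflection of Section 4 supplies the second end. Since $g-q=O(r^{-4})$, both metrics have the same asymptotic charges.

**Angular momentum.** The flux of $S$ vanishes as $r\to0$. Equation (17) therefore gives

$$
J=\frac1{4\pi}\int(\mathbf D\times\mathbf B)\cdot\eta\;dV .
$$

Let $4\pi\mathfrak q$ and $4\pi\mathfrak p$ be the electric and magnetic fluxes through a northern polar cap. After integration over $\phi$, the integrand is $2\,d\mathfrak q\wedge d\mathfrak p$, up to orientation. This is the mechanism behind Thomson's angular momentum of a charge and a monopole.

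Apply Stokes' theorem on the meridian half-plane. The axis contributes nothing. Neither does infinity, where $(\mathfrak q,\mathfrak p)$ moves along a straight line through the origin. Thus $J=\int(\mathfrak p\,d\mathfrak q-\mathfrak q\,d\mathfrak p)$ along a meridian of the throat, from north to south. By (14), $d(\mathfrak q+i\mathfrak p)=e^{i\alpha_0}d\mathcal A/4\pi$ there.

**Mass.** If $\bar g$ is round, take $k_0$ round, use the areal radius as $r$, and omit step 3. Without its error term, (18) is then solved by the spherical remnant of charge $\mathcal Q=\mathcal A/4\pi$, whatever $\alpha_0$ may be.

The error has integral $O(r_1^3+1/R)$ over $r$. Compare $v$ with barriers $(1-2M_\pm(r)/r)^{-1/2}$, where $M_\pm'$ differs from its spherical value by a multiple of the error bound. This gives $M=M_0(\mathcal Q)+O(r_1^3+1/R)$.

**Theorem 2.** *In Theorem 1, suppose that $\alpha_0$ is constant or that $(\bar g,\alpha_0)$ is axisymmetric. Then there is an exact solution with two asymptotically flat ends, defined for a finite time, which coincides with that of Theorem 1 near the throat. It has finite mass, and its electric and magnetic charges are*

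$$
Q+iQ_m=\frac1{4\pi L}\oint e^{i\alpha_0}\,d\mathcal A .
$$

*In the axisymmetric case, label the parallels of the throat by the area $\varsigma$ of the northern cap. Then*

$$
J=\frac1{(4\pi L)^2}\int_0^{\mathcal A}d\varsigma\int_0^\varsigma d\varsigma'\,\sin\big[\alpha_0(\varsigma')-\alpha_0(\varsigma)\big].\tag{19}
$$

*For round $\bar g$, the mass can be taken arbitrarily close to $M_0(\mathcal Q)$, where $\mathcal Q=\mathcal A/(4\pi L)$.*

As an example, take a round throat with $\alpha_0=\chi\cos\theta$. Then $Q_m=0$ and

$$
Q=\mathcal Q\,\frac{\sin\chi}{\chi},\qquad J=\mathcal Q^2\,\frac{2\chi-\sin2\chi}{4\chi^2},\qquad 0<\mathcal Q<L .
$$

No smallness of $\chi$ is required. For $\chi=\pi$, the wormhole is neutral and has $J=\mathcal Q^2/2\pi$. For $\chi=\pi/2$, every value in the range

$$
0<J<\frac{L^2}\pi=\frac{2\hbar}\pi\Big(\frac{l_\epsilon}{l_P}\Big)^2
$$

is attained, where $l_P$ is the Planck length. For $l_\epsilon=l_P$, this range includes $\hbar/2$.

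## 6 Slowly rotating remnants

The solutions of Theorem 2 need not be stationary away from the throat. To first order in $J$, stationarity can be achieved everywhere.

For $0<Q<1$, the remnant of [3] is Hoffmann's solution [17] in the GR description:

$$
q=-C\,dt^2+\frac{dr^2}C+r^2(d\theta^2+\sin^2\!\theta\,d\phi^2),
$$

$$
h=\sqrt{1+\frac{4Q^2}{r^4}},\qquad C=1-\frac1{2r}\int_0^r r'^2(h-1)\,dr' .
$$

Note that $1-Q\le C\le1$.

Replace $d\phi$ by $d\phi-\Omega(r)dt$, and add the vector potential $\psi(r)\sin^2\theta\,d\phi$. To first order, (3) gives $H_r=B_r/h$ and $H_\theta=hB_\theta$. The equation $d\mathcal G=0$ and the integrated $t\phi$ Einstein equation become

$$
(Ch\psi'-Q\Omega)'=\frac{2\psi}{r^2h},\qquad r^4\Omega'=4Q\psi-6J.\tag{20}
$$

The other equations are unaffected at this order.

Put $\psi_0=3J/2Q$. After $\Omega$ is eliminated, (20) is the Euler–Lagrange equation of

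$$
I[\psi]=\int_0^\infty\left[Ch\,\psi'^2+\frac{2\psi^2}{r^2h}+\frac{4Q^2(\psi-\psi_0)^2}{r^4}\right]dr .
$$

This quadratic functional is strictly convex and coercive, and it is finite on suitable trial functions. It therefore has a unique minimizer.

Both ends of the interval are regular singular points, and finiteness of $I$ selects the behavior there. At infinity, $\psi\simeq\mu/r$, where $\mu$ is the magnetic moment, and we may take $\Omega\simeq2J/r^3$. At the origin, the homogeneous solutions behave as $r^\nu$, with

$$
\nu(\nu-3)=\frac{2Q}{1-Q}.
$$

The allowed root exceeds $3$. The inhomogeneous term contributes $O(r^4|\log r|)$. Hence $\psi=\psi_0+O(r^{3+\delta})$ and $\Omega=\Omega(0)+O(r^\delta)$ for some $\delta>0$.

Pass to the frame in which $\Omega(0)=0$. Equations (1) and (20) give

$$
g_{t\phi}=\left[\frac{2QC\psi'}{r^2}-\frac{r^2(h+1)}2\,\Omega\right]\sin^2\theta=\left[\frac{\psi_0}{Q}\,r+O(r^{2+\delta})\right]\sin^2\theta .
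$$

Rescale $t$ and $r$ by the constant $\sqrt{1-Q}$, as appropriate to the normalization of Section 3. This is then the cross term of (13), with $\alpha_0=3J\cos\theta/Q^2$, in agreement with (19). The solution therefore extends through the throat with continuous curvature.

The gyromagnetic ratio $\mathsf g=2M_0\mu/(QJ)$ has a closed form at small charge. In the variable $\rho=r/\sqrt{2Q}$, we have $h=\sqrt{1+\rho^{-4}}$, and $I$ is proportional to

$$
\int_0^\infty\left[Ch\,\psi_\rho^2+\frac{2\psi^2}{\rho^2h}+\frac{2Q(\psi-\psi_0)^2}{\rho^4}\right]d\rho .
$$

Let $I_0$ be this functional with $C=1$ and the last term dropped, subject to $\psi(0)=\psi_0$. Its minimizer is

$$
\psi\propto-\sqrt{1+\rho^4}\;\frac{d}{d\rho}\left[\rho\int_\rho^\infty\frac{dy}{y^2\sqrt{1+y^4}}\right],\tag{21}
$$

as substitution shows. This function satisfies $\psi-\psi_0=O(\rho^3)$, so it is an admissible trial function for $Q>0$.

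The functional for $Q>0$ is at least $(1-Q)I_0$. Its minimizers therefore have $I_0\le\min I_0+O(Q)$, and they converge to (21) in the energy norm. The coefficient of $1/\rho$ also converges, since the equation near infinity depends continuously on $Q$.

The right side of (21) equals $\Gamma(3/4)^2/\sqrt\pi$ at the origin and behaves as $2/(3\rho)$ at infinity. Together with (2), this yields

$$
\lim_{Q/L\to0}\mathsf g=\frac{2\sqrt\pi\,n_{BI}}{\Gamma(3/4)^2}=\frac{2\pi^2}{3\,\Gamma(3/4)^4}\approx2.918 ,
$$

to be compared with the Kerr–Newman value $2$.

Kiessling [18] showed that a static Born–Infeld point charge cannot induce a magnetic field. There is no conflict. Here magnetic flux enters and leaves through the singular point of $q$, which contributes a boundary term to the integral identity used in that proof.

## 7 Conclusions and outlook

The regular throat of [3] does not depend on spherical symmetry. Below the critical area $4\pi|\epsilon|$, both its shape and its pattern of electric and magnetic flux can be chosen freely among analytic data, while the curvature stays continuous. The flux pattern generates angular momentum with no source present. The charge therefore no longer determines the geometry, and neutral spinning wormholes exist.

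Three limitations should be stated. The exact stationary solutions of Theorem 1 are local in space. The exact asymptotically flat solutions of Theorem 2 are local in time. The solutions that are both stationary and asymptotically flat have been obtained only to first order in $J$. Whether the last family continues to finite spin, and whether it is stable, remain open questions.

## References

1. J. A. Wheeler, Phys. Rev. **97**, 511 (1955); C. W. Misner, J. A. Wheeler, Ann. Phys. **2**, 525 (1957).
2. M. Bañados, P. G. Ferreira, Phys. Rev. Lett. **105**, 011101 (2010).
3. G. J. Olmo, D. Rubiera-Garcia, H. Sanchis-Alepuz, Eur. Phys. J. C **74**, 2804 (2014), arXiv:1311.0815.
4. G. J. Olmo, D. Rubiera-Garcia, A. Sanchez-Puente, Phys. Rev. D **92**, 044047 (2015).
5. V. I. Afonso, G. J. Olmo, E. Orazi, D. Rubiera-Garcia, arXiv:1807.06385.
6. A. Delhom, G. J. Olmo, E. Orazi, arXiv:1907.04183.
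7. M. Guerrero, G. Mora-Pérez, G. J. Olmo, E. Orazi, D. Rubiera-Garcia, arXiv:2006.00761.
8. G. J. Olmo, E. Orazi, D. Rubiera-Garcia, arXiv:2006.08180.
9. D. Kubizňák, T. Tahamtan, O. Svítek, arXiv:2203.01919; *Rotating black holes in Einstein–Born–Infeld theory*, arXiv:2507.00879.
10. V. P. Frolov, D. V. Fursaev, D. N. Page, Phys. Rev. D **65**, 104029 (2002); J. Boos, V. P. Frolov, arXiv:1711.06357; H. Kozaki, S. Matsuno, T. Koike, Y. Morisawa, H. Ishihara, arXiv:2604.17279.
11. L. Andersson, A. D. Rendall, Commun. Math. Phys. **218**, 479 (2001).
12. C. D. Levermore, M. Oliver, J. Differential Equations **133**, 321 (1997).
13. R. Bartnik, J. Differential Geom. **37**, 31 (1993); Y. Shi, L.-F. Tam, J. Differential Geom. **62**, 79 (2002).
14. H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), Ch. 18.
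15. J. Moser, Indiana Univ. Math. J. **20**, 1077 (1971).
16. V. Perlick, arXiv:1011.2536; F. Abalos, F. Carrasco, E. Goulart, O. Reula, arXiv:1507.02262. For the coupled system in wave coordinates, see also J. Speck, arXiv:1009.6038.
17. B. Hoffmann, Phys. Rev. **47**, 877 (1935).
18. M. K.-H. Kiessling, arXiv:1107.2333.
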